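# Infinite rate mutually catalytic branching: The exact criterion for coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite rate mutually catalytic branching started with finite mass. For irreducible random walk migration, and more generally for irreducible transitive kernels, both types survive with positive probability if and only if the last meeting time of two independent walks has a finite logarithmic moment. Hence there are transient walks without coexistence, which answers a question of Klenke and Mytnik. The moment condition is sufficient for every kernel. For simple random walk on $\mathbb Z^d$ and noises with correlation $\varrho\in[0,1)$, coexistence at infinite rate is possible exactly when $\varrho<\cos(2\pi/(d+2))$. This disproves a conjecture of Döring and Mytnik.

## 1. Introduction and main results

### 1.1. Background and motivation

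Dawson and Perkins [3] introduced two populations on a countable set $S$, each branching at a rate proportional to the local mass of the other:
$$
dY_{i,t}(k)=\mathcal AY_{i,t}(k)\,dt+\sqrt{\gamma Y_{1,t}(k)Y_{2,t}(k)}\,dB_{i,t}(k),\qquad k\in S,\ i=1,2. \tag{1.1}
$$
As in [11], we take $\mathcal A=\mathbf A-I$, where $\mathbf A$ is a nonnegative matrix with column sums one and bounded row sums. The migration chain jumps from $l$ to $k$ at rate $\mathbf A(k,l)$. With $a_t=e^{t\mathcal A}$, its law at time $t$, when started in $l$, is $a_t(\cdot,l)$.

The pairs $(B_1(k),B_2(k))$ are independent, and each consists of two standard Brownian motions with correlation $\varrho$. Mutually catalytic branching is the case $\varrho=0$. The correlated model is due to Etheridge and Fleischmann [7].

As $\gamma\to\infty$, the solution $Y^\gamma$ converges to a jump process $X$ with coordinates in $E=[0,\infty)^2\setminus(0,\infty)^2$. This was shown by Klenke and Mytnik [10] for $\varrho=0$, and by Döring and Mytnik [5] for $|\varrho|<1$ and symmetric $\mathbf A$. We refer to $X$ as the case $\gamma=\infty$.

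The basic longtime question is whether both types can survive from a finite initial mass. For $\varrho=0$, finite $\gamma$ and symmetric random walks, this happens exactly in the transient case [3]. The process $X$ has no second moments, and for it Klenke and Mytnik [11] needed a logarithmically corrected Green function to be small. They asked whether coexistence can fail for a transient walk. The same gap is recorded in [6, Section 2.1]. A logarithmic correction also appears in the mean field time scale [4].

For $\varrho<0$, second moments exist and transience is again the criterion for random walks [6]. For $\varrho>0$ on $\mathbb Z^d$, $d\ge3$, it is conjectured in [6, Section 2.3] that coexistence fails for all large $\gamma$ and for $\gamma=\infty$. Glöde and Mytnik [8] treat $\varrho=1$ at finite rate and list $0<\varrho<1$ as open.

We determine the exact criterion at infinite rate for all $\varrho\in[0,1)$.

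### 1.2. Results

Throughout, $\varrho\in[0,1)$, and $\mathbf A$ is symmetric if $\varrho>0$. Write $|y|=|y_1|+|y_2|$ for $y\in\mathbb R^2$. A *finite state* is a summable $x\in E^S$, and $m=(m_1,m_2)=\sum_kx(k)$ is its mass. The pair $M_t$ of total masses at time $t$ is a nonnegative martingale. Denote its limit by $Z=(Z_1,Z_2)$.

Coexistence is called *possible* if $\mathbf P_x[Z_1Z_2>0]>0$ for every finite state with $m_1m_2>0$. It is called *impossible* if this probability vanishes for every finite state.

Put $\bar a_t=a_{t/2}^Ta_{t/2}$, $\bar G_t=\int_0^t\bar a_s\,ds$ and $\bar G_t^*=\sup_k\bar G_t(k,k)$. We first recall the known result, with transposes placed as in its proof.

**Theorem 0** (Theorems 1 and 2 of [11]). *Let $\varrho=0$ and $\gamma=\infty$.*

*(i) Let $x=(\mathbf 1_{\{l_1\}},\mathbf 1_{\{l_2\}})$, $l_1\ne l_2$, and $b_t=(a_t^T(\mathbf A+\mathbf A^T)a_t)(l_1,l_2)$. If $\int_0^\infty b_t(1+|\log b_t|)\,dt$ is sufficiently small, then $\mathbf P_x[Z_1Z_2>0]>0$.*

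*(ii) If $\sup_k\mathbf A(k,k)<1$ and $\inf_{k,l}\liminf_{t\to\infty}\bar G_t(k,l)/\bar G_t^*>0$, then coexistence is impossible.*

Let $\xi^1,\xi^2$ be independent migration chains. Under $\mathsf P_{k,l}$ they start in $k$ and $l$, and under $\mathsf P_x$ their initial laws are $x_1/m_1$ and $x_2/m_2$. With $\sup\emptyset=0$, define
$$
L=\sup\{t:\xi^1_t=\xi^2_t\},\qquad \eta(k,l)=\mathsf P_{k,l}[L=0],\qquad \theta(k)=2\sum_j\mathbf A(j,k)\eta(j,k).
$$
Thus $\eta$ is the probability of never meeting, and $\theta(k)\le2$ is the rate at which two chains at $k$ separate forever.

**Theorem 1.** *Let $\varrho=0$, $\gamma\in(0,\infty]$, and let $x$ be a finite state with $m_1m_2>0$. Assume that $\mathsf E_x[\log^+L]<\infty$ or, more generally, that*
$$
\mathsf P_x[L<\infty]=1\quad\text{and}\quad\int_0^\infty\sum_k\theta(k)\,a_tx_1(k)\,a_tx_2(k)\log^+\frac1{|a_tx(k)|}\,dt<\infty. \tag{1.2}
$$
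*Then*
$$
\mathbf E_x[Z_1Z_2]\ \ge\ m_1m_2\,\mathsf P_x[L=0]\ >\ 0 .
$$
*For $\gamma=\infty$, the first inequality is an equality.*

For the opposite direction, define $p\in(1,2]$ by $\varrho=-\cos(\pi/p)$. This is the critical moment exponent of Blath, Döring and Etheridge [1]. For $y\in[0,1]^2$, let
$$
h(y)=y_1y_2\,\omega(|y|),\qquad
\omega(r)=\begin{cases}\log(16/r),&\varrho=0,\\ r^{p-2},&\varrho>0,\end{cases} \tag{1.3}
$$
with $h(0)=0$. Set
$$
\Gamma_T(k,l)=\int_0^T\sum_jh\bigl(a_t(j,k),a_t(j,l)\bigr)\,dt,\qquad \Gamma_T^*=\sup_k\Gamma_T(k,k).
$$

**Theorem 2.** *Let $\gamma=\infty$.*

*(i) For every finite state, $\mathbf E_x[Z_1Z_2]\le\sum_{k,l}x_1(k)x_2(l)\eta(k,l)$. In particular, coexistence is impossible if $\eta\equiv0$.*

*(ii) Coexistence is also impossible if*
$$
\inf_{k,l}\ \liminf_{T\to\infty}\frac{\Gamma_T(k,l)}{\Gamma_T^*}>0. \tag{1.4}
$$

Call $\mathbf A$ *homogeneous* if $\mathbf A+\mathbf A^T$ is irreducible and the permutations of $S$ preserving $\mathbf A$ act transitively. Every irreducible random walk on a countable group is an example. For such kernels the two theorems match. Fix a site $o\in S$.

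**Theorem 3.** *Let $\varrho=0$, $\gamma=\infty$, and let $\mathbf A$ be homogeneous. Coexistence is possible if*
$$
\int_1^\infty\bar a_t(o,o)\log t\,dt<\infty, \tag{1.5}
$$
*and impossible otherwise. Condition (1.5) is equivalent to $\mathsf E_{o,o}[\log^+L]<\infty$.*

**Theorem 4.** *Let $0<\varrho<1$, and let $\mathbf A$ be symmetric and homogeneous. Put $G_q=\int_0^\infty\sum_ka_t(k,o)^q\,dt$.*

*(i) If $G_p<\infty$, then coexistence is possible for every $\gamma\in(0,\infty]$.*

*(ii) If $G_p=\infty$, then coexistence is impossible for $\gamma=\infty$.*

*(iii) If $G_q=\infty$ for some $q>p$, then coexistence is impossible for all sufficiently large finite $\gamma$.*

**Remark 5.** (i) Take a symmetric irreducible walk on $\mathbb Z$ with $\mathbf A(k,0)\asymp k^{-2}(\log|k|)^\beta$ as $|k|\to\infty$. Its characteristic exponent is of order $|s|\log^\beta(1/|s|)$ near zero, so Fourier inversion gives $\bar a_t(0,0)\asymp t^{-1}(\log t)^{-\beta}$. The walk is transient if and only if $\beta>1$, whereas (1.5) holds if and only if $\beta>2$. For $\varrho=0$ and $1<\beta\le2$, coexistence is therefore possible at every finite rate by [3], but impossible at infinite rate. This answers the question in [11].

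(ii) For simple random walk on $\mathbb Z^d$, the local limit theorem gives $\sum_ka_t(k,0)^q\asymp t^{-d(q-1)/2}$. Thus $G_q<\infty$ if and only if $q>1+2/d$. At infinite rate,
$$
\text{coexistence is possible}\quad\Longleftrightarrow\quad\varrho<\varrho_d:=\cos\frac{2\pi}{d+2}.
$$
For $0<\varrho<\varrho_d$ the types coexist at every rate, contrary to the conjecture in [6]. For $\varrho>\varrho_d$ the conjectured noncoexistence at large rates does hold. The exponent $1+2/d$ plays a similar role for directed polymers [9], and this analogy suggested Theorem 4(iii). We do not decide the case $\varrho=\varrho_d$ with $\gamma<\infty$, nor monotonicity in $\gamma$.

(iii) Theorems 1 and 2(i) contain Theorem 0. The integral in Theorem 0(i) only needs to be finite, and the condition on $\mathbf A(k,k)$ in Theorem 0(ii) can be dropped.

(iv) Without homogeneity the logarithmic moment is no longer necessary, and we do not obtain a full characterization. Theorem 1 even yields coexistence for some symmetric, irreducible, recurrent kernels.

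### 1.3. Organization of the paper

Sections 2 to 5 contain the proofs of Theorems 1 to 4, in this order. Section 6 verifies Remark 5(iii) and (iv).

Three ideas are taken from earlier work: viewing masses as time-changed planar Brownian motions [3], using Brownian exit times from a bounded domain [11], and working uniformly in $\gamma$ [6]. Our main step is to apply the exit time identity to the martingales $s\mapsto a_{t-s}Y_s(k)$ and to integrate over their endpoints $(t,k)$. This controls the quadratic variation of the total mass from both sides.

Constants $c,C\in(0,\infty)$ may change from line to line. They never depend on $\gamma$.

## 2. Coexistence of types, proof of Theorem 1

### 2.1. Brownian motion in a triangle

Let $\mathcal L=\frac12\partial_1^2+\varrho\,\partial_1\partial_2+\frac12\partial_2^2$, $\alpha=\pi/p$ and $\zeta(y)=y_1+e^{i\alpha}y_2$. The map $\zeta$ sends the quadrant to the wedge of angle $\alpha$ and turns $\mathcal L$ into a multiple of the Laplacian. Moreover $c|y|\le|\zeta(y)|\le|y|$ on the quadrant. The function
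$$
H(y)=\operatorname{Im}\bigl(\zeta(y)^p\bigr)\asymp y_1y_2|y|^{p-2}
$$
is $\mathcal L$-harmonic. For $\varrho=0$ it equals $2y_1y_2$.

Fix $q\in(p,2]$ if $\varrho>0$, and let $q=2$ if $\varrho=0$. Put $\kappa=(1+\varrho)q(q-1)$, so that $\mathcal L|y|^q=\kappa|y|^{q-2}$. Let $D=\{y\in(0,\infty)^2:|y|<1\}$. Define $W$ on $\bar D$ as the $\mathcal L$-harmonic function with boundary values $|y|^q$, minus $|y|^q$. Then
$$
\mathcal LW=-\kappa|y|^{q-2}\ \text{ and }\ W>0\ \text{ in }D,\qquad W=0\ \text{ on }\partial D. \tag{2.1}
$$
Extended by zero, $W$ is bounded and continuous on the quadrant. For $q=2$ it is a multiple of the mean exit time from $D$.

An explicit solution of $\mathcal LV=-\kappa|y|^{q-2}$ that vanishes on $E$ is
$$
V(y)=\begin{cases}
-\dfrac4\pi\operatorname{Im}(\zeta^2\log\zeta)-2y_2^2,&\varrho=0,\\[2mm]
\dfrac{\operatorname{Re}\bigl((e^{-i\alpha/2}\zeta)^q\bigr)}{\cos(q\alpha/2)}-|y|^q,&\varrho>0.
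\end{cases}
$$

**Lemma 2.1.** *(i) If $\varrho>0$, then $-V(y)\asymp y_1y_2|y|^{q-2}$.*

*(ii) There is $c_0>0$ such that, as $y\to0$ in $D$,*
$$
W(y)\sim c_0H(y)\log(1/|y|)\quad(\varrho=0),\qquad W(y)\sim c_0H(y)\quad(\varrho>0).
$$

*(iii) On $\bar D$ we have $W\le4(y_1\wedge y_2)$ and $W\le Ch$. There is $\delta\in(0,\frac12]$ such that $W\ge ch$ for $|y|\le\delta$.*

*Proof.* Suppose a function on the closed quadrant is homogeneous of degree $q$, is $C^1$ away from the origin, and vanishes on $E$. Then it is $O(y_1y_2|y|^{q-2})$. This gives the upper bound in (i).

For the lower bound, note that $q\alpha/2\in(\pi/2,\pi)$. Hence the first term of $V$ is at most $|\zeta|^q$, and
$$
-V\ge|y|^q-|\zeta|^q\ge\tfrac q2\bigl(|y|^2-|\zeta|^2\bigr)|y|^{q-2}=q(1+\varrho)y_1y_2|y|^{q-2}.
$$

The function $W-V$ is $\mathcal L$-harmonic in $D$ and vanishes continuously on the axes. In the coordinate $\zeta^p$ it is harmonic in a half disc and zero on the diameter. By Schwarz reflection, $(W-V)/H$ has a finite limit at the origin.

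If $\varrho>0$, then $W-V>0$, so this limit is positive by Hopf's lemma. Also $V=o(H)$, since $q>p$. If $\varrho=0$, the opening observation gives $V=\frac4\pi H\log(1/|\zeta|)+O(H)$. This proves (ii).

Since $\mathcal L[4(y_1-y_1^q)]\le-\kappa|y|^{q-2}$, the maximum principle yields $W\le4y_1$. Likewise $W\le 4y_2$. Hence $W\le Ch$ away from the origin, and the rest of (iii) follows from (ii). ∎

Call a continuous martingale $N$ in $[0,\infty)^2$ *conformal with clock $Q$* if $\langle N_1\rangle=\langle N_2\rangle=Q$ and $\langle N_1,N_2\rangle=\varrho Q$. Such a martingale is constant after hitting $E$: one coordinate then stays at zero, so the clock stops.

**Lemma 2.2.** *Let $N$ be conformal with clock $Q$ and $|N_0|<1$. Let $\sigma$ be a stopping time with $|N_s|<1$ for $s<\sigma$. For $F\in\{W,V\}$, the process*
$$
F(N_{s\wedge\sigma})+\kappa\int_0^{s\wedge\sigma}|N_r|^{q-2}\,dQ_r
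$$
*is a martingale.*

*Proof.* Itô's formula gives the claim up to the exit from any compact subset of $D$. Let these sets increase to $D$. The limit can be taken in $L^1$, because $F$ is continuous on $\bar D$ and the integral is monotone. If $N$ leaves $D$ before $\sigma$, it does so through $E$ and is constant afterwards. ∎

### 2.2. Finite rate martingales and the infinite rate limit

We use the following known facts. At finite rate, any summable initial state in $([0,\infty)^2)^S$ is allowed.

**(F1)** Let $\gamma<\infty$ and $\lambda_s(l)=\gamma Y_{1,s}(l)Y_{2,s}(l)$. For bounded $f\ge0$, the process $\sum_kf(k)\,a_{t-s}Y_s(k)$, $s\le t$, is a square integrable conformal martingale with clock
$$
\int_0^s\sum_l\bigl(a_{t-r}^Tf(l)\bigr)^2\lambda_r(l)\,dr .
$$
This is the variation of constants formula; see [3, Theorem 2.2] and [6, proof of Lemma 3.1]. Its derivation does not use symmetry. In particular, $\mathbf E_xY_t=a_tx$, and $M$ has clock $\int_0^s\sum_l\lambda_r(l)\,dr$.

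**(F2)** For a finite state $x$, the processes $Y^\gamma$ converge in law to $X$ in the Meyer–Zheng topology, and $X$ has càdlàg $E$-valued coordinates. See [10, Theorems 1.1 and 1.5], [5] and [6, Theorem 1.1]. By [13, Theorem 5] and a diagonal argument, there are $\gamma_n\to\infty$ such that $Y_t^{\gamma_n}\Rightarrow X_t$ in the product topology for almost every $t$. We call these times *good*.

**(F3)** For each $\gamma\in(0,\infty]$ the process is the unique solution of its martingale problem [3, 5, 10], and so it is Markov. Multiplying the process started in $x$ by $c>0$ gives the process started in $cx$.

**Lemma 2.3.** *Let $1<r<p$. For all $\gamma\in(0,\infty]$, the total mass is a right continuous martingale with $\mathbf E_x|M_t|^r\le C|m|^r$. In particular, $M_t\to Z$ almost surely and in $L^1$. At good times, $M_t^{\gamma_n}\Rightarrow M_t^\infty$.*

*Proof.* We use harmonic majorization as in [2]. The function $\operatorname{Re}((e^{-i\alpha/2}\zeta)^r)$ is $\mathcal L$-harmonic, and it is comparable to $|y|^r$ since $r\alpha<\pi$. Itô's formula and Fatou's lemma give the moment bound for $\gamma<\infty$. Fatou's lemma extends it to $X$, first at good times and then, by right continuity of the coordinates, at all times.

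Uniform integrability now gives $\mathbf E_xX_t=a_tx$. By the Markov property, $M^\infty$ is a martingale. The expected mass outside a finite set $\Lambda$ at time $t$ does not depend on $\gamma$ and vanishes as $\Lambda\uparrow S$. This proves the convergence in law.

Finally, for $s\le t$,
$$
\sum_{k\notin\Lambda}|X_s(k)|\le e^t\sum_{k\notin\Lambda}|a_{t-s}X_s(k)| .
$$
The right side is a martingale in $s$ whose mean vanishes as $\Lambda\uparrow S$. By Doob's inequality along rational times, the series defining $M^\infty$ converges locally uniformly. Thus $M^\infty$ is right continuous. ∎

Now let $\gamma<\infty$, $|m|<1$ and
$$
\sigma=\inf\{s:|M_s|\ge1\}.
$$
Since $|a_{t-s}Y_s(k)|\le|M_s|$, Lemma 2.2 applies to $N_s=a_{t-s}Y_s(k)$. For $F\in\{W,V\}$ we obtain the basic identity
$$
\begin{aligned}
F(a_tx(k))={}&\mathbf E_x[F(Y_t(k));\,t<\sigma]+\mathbf E_x[F(a_{t-\sigma}Y_\sigma(k));\,\sigma\le t]\\
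&+\kappa\,\mathbf E_x\int_0^{t\wedge\sigma}\sum_l|a_{t-s}Y_s(k)|^{q-2}a_{t-s}(k,l)^2\lambda_s(l)\,ds .
\end{aligned}\tag{2.2}
$$
Here and below, a summand with a vanishing factor is read as zero.

### 2.3. A lower bound that is uniform in the rate

Let $S_x$ be the set of sites that the chain can reach both from the support of $x_1$ and from that of $x_2$. By (F1), $\lambda_s(l)=0$ almost surely for $l\notin S_x$.

**Proposition 2.4.** *Let $x$ be a finite state, and let $\mu:S\to[0,\infty)$ satisfy*
$$
\int_0^\infty\sum_k\mu(k)\,a_t(k,l)^2\,(a_tn(k))^{q-2}\,dt\ge\|n\|_1^{q-2} \tag{2.3}
$$
*for all $l\in S_x$ and all summable $n\ge0$ with $n(l)>0$. Assume that*
$$
\Phi:=\int_0^\infty\sum_k\mu(k)H(a_tx(k))\,dt<\infty .
$$
*If $\varrho=0$, assume that this integral stays finite when the factor $\log^+(1/|a_tx(k)|)$ is inserted. Then, for all $\gamma\in(0,\infty]$,*
$$
\mathbf E_x[H(Z)]\ge H(m)-\Phi .
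$$

*Proof.* First let $|m|<1$ and $\gamma<\infty$. In (2.2) with $F=W$, drop the first two terms on the right. Multiply by $\mu(k)$, sum over $k$ and integrate over $t$. Tonelli's theorem and (2.3), with $n=Y_{1,s}+Y_{2,s}$, give
$$
\int_0^\infty\sum_k\mu(k)W(a_tx(k))\,dt\ \ge\ \kappa\,\mathbf E_x\int_0^\sigma|M_s|^{q-2}\sum_l\lambda_s(l)\,ds .
$$
By Lemma 2.2 applied to $M$, the right side is at least $W(m)-\mathbf E_xW(M_{T\wedge\sigma})$ for every $T$. Since $W(M_\sigma)=0$ on $\{\sigma<\infty\}$, we get
$$
\mathbf E_xW(M_T)\ge W(m)-\int_0^\infty\sum_k\mu(k)W(a_tx(k))\,dt. \tag{2.4}
$$
By Lemma 2.3, this extends to $\gamma=\infty$ at good times $T$. Letting $T\to\infty$, we may replace $M_T$ by $Z$.

For general $x$, apply (2.4) to $\varepsilon x$ and use (F3):
$$
\mathbf E_xW(\varepsilon Z)\ge W(\varepsilon m)-\int_0^\infty\sum_k\mu(k)W(\varepsilon a_tx(k))\,dt. \tag{2.5}
$$
Put $d_\varepsilon=c_0\varepsilon^2\log(1/\varepsilon)$ if $\varrho=0$, and $d_\varepsilon=c_0\varepsilon^p$ otherwise. By Lemma 2.1, $W(\varepsilon y)/d_\varepsilon\to H(y)$ as $\varepsilon\downarrow0$. For $\varepsilon\le\frac12$, this ratio is at most $CH(y)$ if $\varrho>0$. If $\varrho=0$, it is at most
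$$
CH(y)\bigl(1+\log^+(1/|y|)\bigr)\le C(H(y)+1).
$$
We may assume $\mathbf E_xH(Z)<\infty$. Divide (2.5) by $d_\varepsilon$ and use dominated convergence. ∎

### 2.4. Proof of Theorem 1

If $0<L<\infty$, then $L$ is the unique time at which the chains separate and never meet again. The compensation formula for jumps and the strong Markov property give the last exit decomposition
$$
\mathsf P_{l,l'}[L\in dt]=\sum_k\theta(k)a_t(k,l)a_t(k,l')\,dt\qquad\text{on }(0,\infty). \tag{2.6}
$$

We first check that $\mathsf E_x\log^+L<\infty$ implies (1.2). By (2.6), the terms with $|a_tx(k)|\ge(1+t)^{-4}$ contribute at most $4m_1m_2\mathsf E_x\log(1+L)$. For the other terms,
$$
a_tx_2(k)\log^+(1/|a_tx(k)|)\le|a_tx(k)|^{1/2}\le(1+t)^{-2},
$$
so they contribute at most $2m_1$.

Now assume (1.2). For $l\in S_x$, both chains are at $l$ at time one with positive $\mathsf P_x$-probability. Hence $\mathsf P_{l,l}[0<L<\infty]=1$. By (2.6), condition (2.3) holds with $q=2$ and $\mu=\theta$, and $\Phi=2m_1m_2\mathsf P_x[L>0]$. Proposition 2.4 yields
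$$
\mathbf E_x[Z_1Z_2]\ge m_1m_2\,\mathsf P_x[L=0].
$$
For $\gamma=\infty$, the reverse inequality is Theorem 2(i), whose proof below does not use Theorem 1.

It remains to show that $\mathsf P_x[L=0]>0$. Take $k,l$ with $x_1(k)x_2(l)>0$; then $k\ne l$. Since $L<\infty$ almost surely, finitely many allowed jumps lead from $(k,l)$ to a pair where $\eta>0$. As $\eta$ is symmetric, we may regard pairs as unordered.

Every visit of this path to the diagonal has the form $\{j,i\}\to\{i,i\}\to\{i,j'\}$ with $j,j'\ne i$. Delete it if $j=j'$. Otherwise replace it by $\{j,i\}\to\{j,j'\}\to\{i,j'\}$, which uses the same two jumps. The new path avoids the diagonal, so $\eta(k,l)>0$. ∎

## 3. Noncoexistence of types, proof of Theorem 2

### 3.1. The mixed moment

We prove part (i). For $\varrho<0$, the corresponding identity at finite times is [6, Theorem 1.2].

Let $\eta_t(k,l)$ be the probability that the chains do not meet during $[0,t]$, and let $\mathcal G$ be the generator of the pair. Off the diagonal, $\partial_t\eta_t=\mathcal G\eta_t$. On the diagonal, $\eta_t=0$ and $0\le\mathcal G\eta_t\le2$.

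For $\gamma<\infty$ and $K>|m|$, put
$$
R_s=\sum_{k\ne l}\eta_{T-s}(k,l)Y_{1,s}(k)Y_{2,s}(l),\qquad \sigma_K=\inf\{s:|M_s|\ge K\}.
$$
Apply the product rule to each summand, take expectations and sum. All series converge absolutely, because the mass is at most $K$ up to time $\sigma_K$. We get
$$
\mathbf E_xR_{T\wedge\sigma_K}\le R_0+\frac2\gamma\,\mathbf E_x\int_0^{T\wedge\sigma_K}\sum_k\lambda_s(k)\,ds\le R_0+\frac{2K^2}\gamma .
$$
Since $\mathbf P_x[\sigma_K<\infty]\le|m|/K$, it follows for every $b>0$ that
$$
\mathbf E_x[R_T\wedge b]\le R_0+2K^2/\gamma+b|m|/K .
$$
The variable $R_T=\sum_{k\ne l}Y_{1,T}(k)Y_{2,T}(l)$ is a lower semicontinuous function of $Y_T$. On $E^S$ this function is the product of the total masses. For good $T$, let $\gamma_n\to\infty$, then $K\to\infty$, then $b\to\infty$. For $X$ this gives
$$
\mathbf E_x[M_{1,T}M_{2,T}]\le\sum_{k,l}x_1(k)x_2(l)\eta_T(k,l).
$$
Fatou's lemma, as $T\to\infty$, proves (i). ∎

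We prove part (ii) in two steps. The first reduces it to a lower bound on the fluctuations of the total mass, and the second establishes that bound.

### 3.2. Step 1: Uniform fluctuations exclude coexistence

**Lemma 3.1.** *Fix $\gamma\in(0,\infty]$. Suppose that, for some $c,\delta>0$,*
$$
\mathbf E_x|Z-m|\ge c\,m_1m_2 \tag{3.1}
$$
*for all summable $x$ in the state space with $|m|=\delta$. Then coexistence is impossible.*

*Proof.* By scaling, $\mathbf E_x|Z-m|\ge c\delta\,m_1m_2/|m|$ for all summable states, where $0/0=0$. The Markov property gives
$$
\mathbf E_x|Z-M_t|\ge c\delta\,\mathbf E_x\bigl[M_{1,t}M_{2,t}/|M_t|\bigr].
$$
The left side tends to zero by Lemma 2.3. By Fatou's lemma, $Z_1Z_2=0$ almost surely. ∎

### 3.3. Step 2: The fluctuation bound

On $(0,2]$, the function $\omega$ is decreasing and convex, and $r\omega(r)$ is increasing and concave. Hence $h$ is nondecreasing and concave in each variable separately. It also vanishes on $E$. For $|m|\le1$, Jensen's inequality in each variable gives
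$$
\int_0^T\sum_jh(a_tx(j))\,dt\ge\sum_{k,l}x_1(k)x_2(l)\Gamma_T(k,l). \tag{3.2}
$$
The function $\varphi(r)=h(r,r)=r^2\omega(2r)$ satisfies
$$
\varphi''(r)\ge c\,\omega(2r)\quad\text{and}\quad\varphi(r)\ge cr^2\qquad\text{on }(0,1]. \tag{3.3}
$$
Since $h(y)\le\varphi(|y|)$ and $\varphi$ is convex, every summable state with $|m|\le1$ also satisfies
$$
\int_0^T\sum_jh(a_tx(j))\,dt\le\sum_l|x(l)|\,\Gamma_T(l,l)\le\Gamma_T^*. \tag{3.4}
$$

Take $q=2$, and let $x$ be a finite state with $|m|=\delta$, where $\delta$ is from Lemma 2.1(iii). Let $\gamma<\infty$ and $\Delta_T=\mathbf E_x|M_T-m|$. Optional stopping gives $\mathbf E_x|M_{T\wedge\sigma}-m|\le\Delta_T$. Therefore
$$
\mathbf P_x[\sigma\le T]\le2\Delta_T,\qquad
\mathbf E_x\int_0^{T\wedge\sigma}\sum_l\lambda_s(l)\,ds=\mathbf E_x(M_{1,T\wedge\sigma}-m_1)^2\le\Delta_T. \tag{3.5}
$$

Sum (2.2), with $F=W$, over $k$ and integrate over $t\in[0,T]$. Lemma 2.1(iii) and (3.2) bound the left side from below. The second term on the right is at most $C\Gamma_T^*\mathbf P_x[\sigma\le T]$, by (3.4) applied to $Y_\sigma$. By (3.3) and (3.5), the third term is at most
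$$
\kappa\,\Delta_T\sup_l\int_0^T\sum_ka_t(k,l)^2\,dt\le C\Gamma_T^*\Delta_T.
$$
Altogether,
$$
c\sum_{k,l}x_1(k)x_2(l)\Gamma_T(k,l)\le\int_0^T\sum_k\mathbf E_xW(Y_t(k))\,dt+C\Gamma_T^*\Delta_T, \tag{3.6}
$$
with constants independent of $x$ and $T$.

Let $T$ be good and let $\gamma=\gamma_n\to\infty$. At good times, $\mathbf E_xW(Y_t(k))\to\mathbf E_xW(X_t(k))=0$, because $W$ vanishes on $E$. These expectations are bounded by $4a_tx_1(k)$, so the integral in (3.6) tends to zero. By Lemma 2.3, $\Delta_T$ converges to $\mathbf E_x|M_T^\infty-m|$, which is at most $\mathbf E_x|Z-m|$. Thus, at infinite rate,
$$
\mathbf E_x|Z-m|\ge c\sum_{k,l}x_1(k)x_2(l)\frac{\Gamma_T(k,l)}{\Gamma_T^*}.
$$
Let $T\to\infty$. Fatou's lemma and (1.4) give (3.1), and Lemma 3.1 completes the proof of Theorem 2. ∎

## 4. Homogeneous kernels, proof of Theorem 3

**Lemma 4.1.** *If $\mathbf A$ is homogeneous and $\Gamma_T^*\to\infty$, then $\liminf_{T\to\infty}\Gamma_T(k,l)/\Gamma_T^*\ge1$ for all $k,l$.*

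*Proof.* Write $f_t^l=a_t(\cdot,l)$ and $\Psi(f)=\sum_j\varphi(f(j))$. By transitivity, $\Psi_t=\Psi(f_t^l)$ does not depend on $l$.

Suppose first that $k\ne l$ and $\mathbf A(k,l)>0$. Put $b=a_1(k,l)\wedge a_1(l,l)>0$. Since $f_{t+1}^l=\sum_ja_1(j,l)f_t^j$, convexity gives
$$
\Psi_{t+1}\le(1-2b)\Psi_t+2b\,\Psi\bigl(\tfrac12(f_t^k+f_t^l)\bigr).
$$
For $0\le s<r\le1$, (3.3) and the monotonicity of $\omega$ imply
$$
\frac{\varphi(r)+\varphi(s)}2-\varphi\Bigl(\frac{r+s}2\Bigr)\ge c(r-s)^2\omega(2r)\ge c\Bigl(\sqrt{\varphi(r)}-\sqrt{\varphi(s)}\Bigr)^2 .
$$
Consequently,
$$
\Bigl\|\sqrt{\varphi(f_t^k)}-\sqrt{\varphi(f_t^l)}\Bigr\|_2^2\le\frac Cb(\Psi_t-\Psi_{t+1}).
$$
The integral of the right side over $t\ge0$ telescopes and is finite. Hence $\sqrt{\varphi(f^k)}-\sqrt{\varphi(f^l)}$ has a finite norm $C_{k,l}$ in $L^2([0,\infty)\times S)$. By irreducibility and the triangle inequality, this holds for all pairs $k,l$.

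Finally, $h(r,s)\ge\varphi(r\wedge s)$. Another use of the triangle inequality gives $\Gamma_T(k,l)^{1/2}\ge(\Gamma_T^*)^{1/2}-C_{k,l}$. ∎

*Proof of Theorem 3.* Put $u_t=\sum_ka_t(k,o)^2=\bar a_{2t}(o,o)$. By Jensen's inequality and transitivity, $u$ is nonincreasing. Condition (1.5) is equivalent to $\int_1^\infty u_t\log t\,dt<\infty$.

Assume (1.5). By the Cauchy–Schwarz inequality, $\mathsf P_{k,l}[\xi_t^1=\xi_t^2]\le u_t$, so the chains spend a finite expected time together. Each visit to the diagonal has mean length at least $\frac12$. Thus $L<\infty$ almost surely. By (2.6), its density on $(0,\infty)$ is at most $2u_t$. Hence $\log^+L$ is integrable for every initial law, and Theorem 1 shows that coexistence is possible.

Conversely, suppose $\mathsf E_{o,o}\log^+L<\infty$. The function $\theta$ is constant by transitivity, and $L$ has density $\theta u_t$ under $\mathsf P_{o,o}$. So $\theta>0$, and (1.5) follows.

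Next suppose that $\Gamma_T^*$ is bounded. Then $u$ is integrable by (3.3), so monotonicity gives $a_t(k,o)^2\le u_t\le C/t$. It follows that $\Psi_t\ge\frac12u_t\log(t/C)$, which implies (1.5). Therefore, if (1.5) fails, then $\Gamma_T^*\to\infty$. In that case Lemma 4.1 and Theorem 2(ii) show that coexistence is impossible. ∎

## 5. Positive correlations, proof of Theorem 4

Part (ii) follows from Lemma 4.1 and Theorem 2(ii), because $\Gamma_T^*\to2^{p-2}G_p$.

### 5.1. Coexistence at all rates

Assume $G_p<\infty$, and let $q\in(p,2)$. By transitivity and Minkowski's inequality, $\|a_tn\|_q\le\|a_t(\cdot,o)\|_q\|n\|_1$. If $n(l)>0$, Hölder's inequality therefore gives
$$
\sum_ka_t(k,l)^2(a_tn(k))^{q-2}\ge\|a_t(\cdot,l)\|_q^2\,\|a_tn\|_q^{q-2}\ge\|a_t(\cdot,o)\|_q^q\,\|n\|_1^{q-2}.
$$
So (2.3) holds with $\mu\equiv1/G_q$. As $q\downarrow p$, we have $G_q\uparrow G_p$. By Proposition 2.4, it suffices to show that
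$$
\sum_kH(a_tx(k))<\|a_t(\cdot,o)\|_p^p\,H(m)\qquad\text{for all }t\ge0, \tag{5.1}
$$
whenever $x$ is a finite state with $m_1m_2>0$.

In the open quadrant,
$$
\partial_1\partial_2H=p(p-1)\operatorname{Im}(e^{i\alpha}\zeta^{p-2})>0,
$$
since the argument of $e^{i\alpha}\zeta^{p-2}$ lies in $(\pi-\alpha,\alpha)$. As $H$ vanishes on $E$, it is nondecreasing in each variable.

The function $\tilde H(r,s)=H(r^{1/p},s^{1/p})$ is homogeneous of degree one and has a positive mixed derivative. By Euler's relation, both pure second derivatives are negative. Hence $r\mapsto\tilde H(r,1-r)$ is strictly concave. Jensen's inequality now shows that, for nonzero summable $f,g\ge0$,
$$
\sum_kH(f(k),g(k))\le H(\|f\|_p,\|g\|_p),
$$
with equality only if $f$ and $g$ are proportional.

The functions $a_tx_1$ and $a_tx_2$ are not proportional, because $a_t$ is invertible on $\ell^1(S)$ and $x_1,x_2$ have disjoint supports. Together with $\|a_tx_i\|_p\le\|a_t(\cdot,o)\|_p\,m_i$, this proves (5.1) and part (i). ∎

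### 5.2. Noncoexistence at large finite rates

Since $G_q$ is nonincreasing in $q$, we may assume $G_q=\infty$ for some $q\in(p,2)$. In this subsection, $h$ and $\Gamma_T$ are formed with $\omega(r)=r^{q-2}$. The proofs of (3.2), (3.4) and Lemma 4.1 apply unchanged, and $\Gamma_T^*\to\infty$. Put $w=-V$. By Lemma 2.1(i), $w\asymp h$.

Let $\gamma<\infty$ and $T>1$, and let $x\in([0,\infty)^2)^S$ have $|m|=\frac12$. Define
$$
I_T=\mathbf E_x\int_0^{T\wedge\sigma}\sum_lw(Y_s(l))\,ds\le CT,
$$
$$
J_T=\kappa\,\mathbf E_x\int_0^{T\wedge\sigma}\sum_l\lambda_s(l)\int_0^{T-s}\sum_ka_r(k,l)^2|a_rY_s(k)|^{q-2}\,dr\,ds .
$$
Summing and integrating (2.2) with $F=V$, and using (3.2) and (3.4), we get
$$
c\sum_{k,l}x_1(k)x_2(l)\Gamma_T(k,l)+J_T\le I_T+C\Gamma_T^*\,\mathbf P_x[\sigma\le T]. \tag{5.2}
$$
We show that $J_T$ absorbs $I_T$ when $\gamma$ is large.

Write $y=Y_s(l)$ and $y'=e\,a_1Y_s(l)$. For $0\le r\le1$, we have $a_r(l,l)\ge e^{-1}$ and $a_rY_s(l)\le y'$ in both coordinates. Keeping only $k=l$ and $r\le1$ gives
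$$
J_T\ge c\gamma\,\mathbf E_x\int_0^{(T-1)\wedge\sigma}\sum_ly_1y_2|y'|^{q-2}\,ds. \tag{5.3}
$$
For every $K\ge1$,
$$
w(y)\le CK^{2-q}y_1y_2|y'|^{q-2}+CK^{1-q}w(y'). \tag{5.4}
$$
Indeed, the first term suffices if $|y'|\le K|y|$. Otherwise the second does, because $y\le y'$ and $w(y)\asymp(y_1\wedge y_2)|y|^{q-1}$.

By Lemma 2.2, the process $r\mapsto w(a_{s+1-r}Y_r(l))$, stopped at $\sigma$, is a submartingale. Compare its values at times $s$ and $s+1$ on the event $\{s<\sigma\}$, and sum over $l$:
$$
\mathbf E_x\Bigl[\sum_lw(a_1Y_s(l));\,s<\sigma\Bigr]\le\mathbf E_x\Bigl[\sum_lw(Y_{s+1}(l));\,s+1<\sigma\Bigr]+C\,\mathbf P_x[s<\sigma\le s+1].
$$
The integral of the right side over $s\in[0,T-1]$ is at most $I_T+C$. The interval $[T-1,T]$ contributes at most $C$ to $I_T$. So (5.3) and (5.4) yield
$$
I_T\le C+C_1K^{2-q}\gamma^{-1}J_T+C_1K^{1-q}I_T,
$$
with constants independent of $K$, $x$ and $T$.

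Choose $K$ with $C_1K^{1-q}\le\frac12$, and let $\gamma\ge2C_1K^{2-q}$. Then $I_T\le J_T+C$. Insert this into (5.2), divide by $\Gamma_T^*$ and let $T\to\infty$. Lemma 4.1 gives $\mathbf P_x[\sigma<\infty]\ge c\,m_1m_2$. As in (3.5), this probability is at most $2\mathbf E_x|Z-m|$. Lemma 3.1 proves part (iii). ∎

## 6. Comparison and examples

### 6.1. Derivation of Theorem 0

Suppose the integral in Theorem 0(i) is finite. The function $\chi(r)=r(1+\log^+(1/r))$ is increasing, subadditive and submultiplicative, and it is concave on $[0,1]$.

The meeting probability $g_t=\bar a_{2t}(l_1,l_2)$ solves $g'=b-2g$ with $g_0=0$. Put $\beta_n=\int_n^{n+1}b_t\,dt$. Since $a_{t+s}\ge e^{-s}a_t$, we have $b_t\ge e^{-4}\beta_n$ on $[n+1,n+2]$. Hence $\sum_n\chi(\beta_n)<\infty$. On $[n,n+1]$,
$$
g_t\le e^2\sum_{j\le n}e^{-2(n-j)}\beta_j,
$$
and therefore $\int_0^\infty\chi(g_t)\,dt<\infty$. In particular $g$ is integrable, so $L<\infty$ almost surely. By Jensen's inequality, the integrand in (1.2) is at most
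$$
2\sum_ka_t(k,l_1)\chi(a_t(k,l_2))\le2\chi(g_t).
$$
Thus Theorem 1 applies.

For Theorem 0(ii), the strong Markov property gives $\bar G_t(k,l)\le(1-\eta(k,l))\bar G_t^*$. The Green function hypothesis therefore implies $\eta\le1-c$ for some $c>0$. The Markov property at time $t$ improves this to $\eta\le(1-c)\eta_t$. Letting $t\to\infty$ gives $\eta\equiv0$, and Theorem 2(i) applies.

### 6.2. Coexistence without a logarithmic moment

Let $\varrho=0$, and let $S$ be the rooted binary tree. From level $n$, the chain jumps to a uniformly chosen child at rate $r_n=\exp(-4^n)$. Put unit masses of types 1 and 2 at the root and at one of its children, respectively. The two chains eventually follow different rays, so $L<\infty$ almost surely.

For $k$ at level $n$, we have $a_tx_2(k)\le2^{1-n}$ and $\int_0^\infty\theta(k)a_tx_1(k)\,dt\le2^{1-n}$. Since $r\log^+(1/r)\le\sqrt r$, the integral in (1.2) is at most $2\sum_n2^{(1-n)/2}$. So the types coexist with positive probability.

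On the other hand, the probability that both chains are at level $n$ at time $1/r_n$ tends to $e^{-2}$. Given this event, they occupy the same site with probability $2^{-n}$. Hence $\mathsf P_x[\log L\ge4^n]\ge c2^{-n}$, and $\mathsf E_x\log^+L=\infty$.

### 6.3. Coexistence for a recurrent kernel

Recurrent chains whose independent copies meet only finitely often go back to Liggett [12]. The following one also satisfies the moment condition.

Let $S=\{0,1,2,\dots\}$, and let $s_j=cj^{-3/2}$, $j\ge1$, sum to one. Set $\mathbf A(0,j)=\mathbf A(j,0)=s_j$ and $\mathbf A(j,j)=1-s_j$, with all other entries zero. This kernel is symmetric, irreducible and recurrent.

The function $v_t=a_t(0,0)$ is nonincreasing by symmetry. Its Laplace transform at $z\in(0,1]$ is
$$
\Bigl(z+\sum_j\frac{s_jz}{s_j+z}\Bigr)^{-1}\le Cz^{-1/3}.
$$
Hence $v_t\le Ct^{-2/3}$. Splitting the integral at $t/2$ gives the same bound for $a_t(j,0)=\int_0^tv_rs_je^{-s_j(t-r)}\,dr$, uniformly in $j$. It also holds for $a_t(k,1)\le a_{t+1}(k,0)/a_1(1,0)$.

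Since $\sum_k(1-\mathbf A(k,k))=2$, chains started in $0$ and $1$ separate at time $t$ at an expected rate of at most $Ct^{-4/3}$. Every meeting ends with a separation, so $\mathsf P_{0,1}[L>t]\le Ct^{-1/3}$. By Theorem 1, for $\varrho=0$ and $x=(\mathbf 1_{\{0\}},\mathbf 1_{\{1\}})$, both types survive with positive probability at every rate $\gamma\in(0,\infty]$.
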